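# Iterated feature screening attains the oracle rate for typical nonparametric regression functions under arbitrary collinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonparametric regression in which the response depends on $s$ of $p$ explanatory variables, where $s$ is fixed and $\log p$ may be a power of the sample size $n$. The relevant variables have a bounded joint density. The other $p-s$ variables are unrestricted, and may be functions or near copies of the relevant ones. No marginal signal condition is imposed. For the worst regression function, a computational cost of $p^{\Omega(s)}$ is believed to be unavoidable. We show that it can be avoided for a typical one.

Suppose that the regression function is an arbitrarily small Matérn process of smoothness $\alpha<1$ added to any fixed smoother function. We construct an iterated screening procedure, with cost linear in $p$, whose error at a random point is $O_P(n^{-\alpha/(2\alpha+s)})$. This is the best rate available to an oracle that knows the relevant variables, and it is attained even when they are not identifiable. The first screening step keeps every relevant variable, and keeps an irrelevant one only if it is nearly a function of the relevant ones. For Matérn processes of any smoothness, a variant achieves exact selection under a conditional variance condition.

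*Key words and phrases.* Collinearity, Gaussian process, high-dimensional nonparametric regression, oracle rate, smoothed analysis, sure screening.

## 1. Introduction

Independence screening reduces a high-dimensional regression by examining one explanatory variable at a time, so that its cost is linear in the dimension $p$. Fan and Lv (2008) introduced it for linear models, and Fan, Feng and Song (2011) extended it to additive models. Chang, Tang and Wu (2016) treated a general regression function by a local empirical likelihood. Their selection theory requires the marginal regression $\mathbb E(Y|X_l)$ to be large for relevant variables and small for irrelevant ones. They left open the problem of selection when marginal signals are weak or collinearity is high.

Both difficulties are largely computational. Comminges and Dalalyan (2012) obtained tight conditions for nonparametric variable selection. Yang and Tokdar (2015) obtained the minimax estimation rate and showed that Gaussian process priors nearly attain it. Jiang and Tokdar (2021) proved selection consistency of such priors for independent Gaussian covariates. These procedures range over subsets of variables, of which there are about $p^s$ when $s$ variables are relevant.

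Such a cost appears to be inherent in the worst case. If the covariates are uniform and the regression function is $\cos\{2\pi(x_1+\cdots+x_s)\}$, the response is independent of every set of covariates that omits a relevant one. This is a continuous analogue of noisy sparse parity, for which statistical query methods and all known algorithms need time $p^{\Omega(s)}$ [Blum et al. (1994), Valiant (2015)]. Collinearity creates further barriers even in linear models [Zhang, Wainwright and Jordan (2014), Gao and Aragam (2025)].

Existing tractable methods therefore restrict the problem. Lafferty and Wasserman (2008) and Bertin and Lecué (2008) take $p=O(\log n)$. The forward selection of Azadkia and Chatterjee (2021) assumes that every insufficient set can be improved appreciably by one variable; see also Chatterjee, Niu and Bhattacharya (2026). The metric learning method of Liu and Ruan (2020) has cost linear in $p$. It controls false positives when noise variables are independent of signal variables, and its guarantee for a pure interaction requires $n$ of order $p^{2(s-1)}\log p$.

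Another route is to randomize part of the problem, as in the smoothed analysis of Spielman and Teng (2004). Kalai, Samorodnitsky and Teng (2009) and Chandrasekaran and Klivans (2025) perturb the design, which is a product measure or a sparse Markov random field. Kocaoglu et al. (2014) perturb the coefficients of a sparse polynomial under a uniform design. Chandrasekaran, Meka and Stavropoulos (2025) allow an arbitrary design, but the model is linear and its support is random.

In this paper the support and the design are fixed, and nothing is assumed about the irrelevant variables. Only the regression function is randomized. It is drawn from a Matérn process with an arbitrary smoother mean and an arbitrarily small fixed variance. Our main result, Theorem 2, is that for smoothness $\alpha<1$ the oracle rate is attained at a cost linear in $p$. The rate has no logarithmic factor and holds outside a vanishing fraction of the covariate space. To our knowledge, no procedure with cost $p^{o(s)}$ was known to attain the oracle rate for this class of designs. We also show that a marginal statistic has the sure screening property, and that its only false positives are near functions of the relevant variables.

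Three observations lead to these results. First, when the regression function is random, the active columns of a randomized Lasso nearly span the relevant features, however badly the linear model is misspecified. This gives a crude pilot estimate. Second, a rapidly oscillating transform of the pilot behaves like white noise indexed by the relevant variables. Its marginal regressions reveal which covariates are determined by those variables. Third, squared response differences over nearby pairs estimate the metric of the process. Marginal screening on pairs can therefore refine a partition through successive scales, wasting only a constant factor in the number of cells.

Section 2 describes the procedure and states its properties. Section 3 considers some special models, including smooth regression functions. Section 4 discusses limitations. All proofs are in the Appendix.

## 2. Main results

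### 2.1. Methods

We observe $\{(\mathbf X_i,Y_i)\}_{i=1}^n$ from
$$
Y=m(\mathbf X)+\varepsilon,\qquad m(\mathbf x)=f(\mathbf x_S),\qquad f=f_0+G, \tag{2.1}
$$
where $\mathbf X\in[0,1]^p$, the set $S$ has $s$ elements, and $f_0$ is Hölder continuous with exponent $\beta$. The centered Gaussian process $G$ is drawn once and has the Matérn covariance
$$
\operatorname{cov}\{G(z),G(z')\}=\frac{v}{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\exp\Big\{-t-\sum_{j\in S}\frac{(z_j-z_j')^2}{4t\ell_j^2}\Big\}\,dt. \tag{2.2}
$$
The procedure uses $s,\alpha,\beta$ and a constant $L$ specified in Section 2.2. It does not use $S$, $f_0$, $v$, the $\ell_j$, the error variance or the law of $\mathbf X$.

Write $z_i=\mathbf X_{i,S}$ and $f_i=f(z_i)$. For vectors in $\mathbb R^n$, let $\langle x,y\rangle_n=n^{-1}\sum_i x_iy_i$, with norm $\|\cdot\|_n$. Define
$$
\mu=\tfrac12\min(\alpha,\beta),\qquad \nu=\lceil\alpha+s/2\rceil,\qquad h_n=n^{-1/(2\alpha+s)},
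$$
$$
q_j=\nu+2s+4+2\sum_{j'<j}(q_{j'}+2)\quad(1\le j\le s),\qquad a=\Big\{5\sum_{j=1}^s(2q_j+3)\Big\}^{-1}.
$$

**Step 1 (pilot estimate).** Let $M=\lceil n^a\rceil$, and form the columns $x_{lk}=\{\cos(\pi kX_{il})\}_{i\le n}$ for $1\le l\le p$ and $0\le k<M$. For each $j=1,\dots,s$, put $\lambda_j=M^{-q_j}$ and $d_j=M^{2q_j+3}$. Draw $\xi\sim N(0,I_n)$, set $y=(Y_i)_{i\le n}+\lambda_jM^{-1}n^{1/2}\xi$, and minimize
$$
\tfrac12\Big\|y-\sum_{l,k}\theta_{lk}x_{lk}\Big\|_n^2+\lambda_j\|\theta\|_1 .
$$
Let $H_j$ be the span of the columns whose inner product with the residual is $\pm\lambda_j$, and let $\Pi_j$ be the orthogonal projection onto $H_j$.

Discard every $i$ for which $n(\Pi_j)_{ii}>Md_j$ for some $j$. On the remaining observations, regress $Y$ by least squares on the span of the coordinatewise products $v_1\cdots v_s$, where $v_j\in H_j$. Denote the fitted values by $\hat f_i$. Put $\hat f_i=0$ at discarded observations, and at all observations if some $\dim H_j>d_j$.

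The remaining steps apply when $\alpha<\beta\le1$. Set
$$
\eta=\frac{a\mu}{4\alpha+2s+3},\qquad \vartheta=\min\Big\{\frac{1-\alpha}{8\alpha+4s},\ \beta-\alpha,\ \frac18\Big\},\qquad u=\lceil n^\eta\rceil^{-1},\qquad \delta=u^\vartheta .
$$

**Step 2 (marginal screening).** Divide $[0,1]$ into bins of width $u$. Drop every variable that has more than $2Lun$ observations in one bin. For each remaining variable compute
$$
Q_l=\sum_{\text{bins }A}\Big|\frac1n\sum_{i:X_{il}\in A}\exp(\mathrm i\omega\hat f_i)\Big|^2,\qquad \omega=u^{-2\alpha}, \tag{2.3}
$$
and select $\widehat{\mathcal M}=\{l:Q_l\ge\max_{l'}Q_{l'}-\delta u^{2s}\}$.

Fourier transforms of the response were used for dimension reduction by Zhu and Zeng (2006). Here the frequency diverges, so that a pair of observations contributes to (2.3) on average only if $z_i$ and $z_{i'}$ are very close. The statistic is therefore largest for variables that do not separate such pairs.

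**Step 3 (initial partition).** Begin with all observations in one block. While some $l\in\widehat{\mathcal M}$ has a bin label whose empirical conditional entropy given the current blocks exceeds $\delta^{1/4}$, split every block by that label. Entropies use natural logarithms.

For the next step, note that $\mathbb E\{G(z+x)-G(z)\}^2\sim|x|_*^{2\alpha}$ as $x\to0$, where $|x|_*^2=\sum_{j\in S}w_j^*x_j^2$ for unknown weights $w_j^*$. There is a constant $\Lambda=\Lambda(s,\alpha,L)$ with $w_j^*\ge1/\Lambda$ and $\sum_jw_j^*\le\Lambda$; see Lemma 1. For a sufficiently large fixed integer $T=T(s,\alpha,\beta)$, define
$$
h_1=\delta^{1/(4\alpha+2s)},\quad B=(h_1/h_n)^{1/(T-1)},\quad \tau=B^{-3s-19},\quad K=\lceil\tau^{-1/\alpha}\rceil,\quad J=\lceil B^{s+1}\rceil .
$$
Given disjoint blocks $b$ and a function $A$ of ordered pairs, write
$$
\pi[A]=\sum_b\frac1{n|b|}\sum_{i,i'\in b}A(i,i').
$$
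This defines a measure $\pi$ of total mass at most one. For a trial value $\tilde\sigma^2$ of the error variance, put
$$
W(i,i')=(Y_i-Y_{i'})^2-2\tilde\sigma^2 1\{i\ne i'\},\qquad \Delta_l(i,i')=|X_{il}-X_{i'l}| .
$$

**Step 4 (iterated screening on pairs).** Carry out the following three operations for $h=h_1,h_1/B,\dots,Bh_n$ in turn.

(a) *Cleaning.* Let $\mathcal E$ be the set of all within-block pairs. While some $l\le p$ satisfies
$$
\pi\big[(W-B^\alpha h^{2\alpha})1_{\mathcal E}1\{\Delta_l>Bh\}\big]>2\tau h^{2\alpha},
$$
delete from $\mathcal E$ the pairs with $\Delta_l>Bh$. Allow at most $\tau^{-2}$ deletions.

(b) *Learning the metric.* Let $D_l=\min\{\Delta_l/(Bh),1\}^2$ and $D=(D_l)_{l\le p}$. Start from $w^{(0)}=0\in\mathbb R^p$. For $k=1,\dots,K$, compute the marginal scores
$$
\pi\big[1_{\mathcal E}\{(Bh)^{-2\alpha}W-\langle w^{(k-1)},D\rangle^\alpha\}D_l\big],\qquad l=1,\dots,p .
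$$
Let $v^{(k)}$ be $\Lambda$ times the coordinate vector with the largest score, or zero if no score is positive. Set $w^{(k)}=(1-1/k)w^{(k-1)}+v^{(k)}/k$. Call a pair *accepted* if it belongs to $\mathcal E$ and
$$
\langle w^{(K)},D\rangle\le\varrho:=(16\Lambda B^4)^{-1}.
$$

(c) *Splitting.* In each block draw $J$ *anchors* independently and uniformly, and process them in order. An anchor that is still unassigned *opens* a new block. This consists of all unassigned members of the old block that form an accepted pair with it. Observations left unassigned are dropped.

Operation (b) is the algorithm of Frank and Wolfe (1956) applied to the convex loss that underlies GLM-tron [Kakade et al. (2011)]. Operation (c) resembles the pivot method of Ailon, Charikar and Newman (2008). Pairs of observations are also the basis of the methods of Li, Zha and Chiaromonte (2005) and Liu and Ruan (2020).

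**Step 5 (estimation).** Run Step 4 for each $\tilde\sigma^2\in\{0,1/n,\dots,\lceil L\rceil\}$. In each run retain blocks in decreasing order of size, until their union $I$ has at least $n(1-B^{-1/3})$ elements. Let $N$ be the number retained. Reject the run if this coverage is impossible or if $N>n/4$. Among the other runs, choose one that minimizes
$$
\frac{\mathrm{RSS}}{|I|-N}+\frac Nn, \tag{2.4}
$$
where RSS is the within-block sum of squares of the responses in $I$.

The estimate $\hat m$ is the mean response of the block. A new point is placed in an initial block by its bin labels. At each scale it then follows the first opened anchor with which it passes the tests in (a) and (b). If it does not reach a retained block, we put $\hat m=0$.

Steps 2–5 take $O(pn^4)$ arithmetic operations. Each Lasso residual in Step 1 solves a quadratic program with $n$ variables and $2pM$ constraints. The sampling method of Clarkson (1995) reduces it to an expected $O\{n\log(pM)\}$ passes over the constraints and as many programs with $O(n^2)$ constraints. Thus, with these small programs solved exactly, the total cost is $p$ times a polynomial in $n$ whose degree does not depend on $s$.

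### 2.2. Theoretical properties

We use the following conditions. The dimension $p$ and the law of $\mathbf X$ may change with $n$.

- **(A.1)** The vectors $\mathbf X_i\in[0,1]^p$ are independent and identically distributed, and $\mathbf X_S$ has a density bounded by $L$.
- **(A.2)** For some $\beta\in(0,1]$, $\|f_0\|_\infty\le L$ and $|f_0(z)-f_0(z')|\le L|z-z'|^\beta$.
- **(A.3)** The process $G$ is independent of the covariates and errors, and $v,\ell_j\in[1/L,L]$.
- **(A.4)** The errors are independent and identically distributed, are independent of the covariates, and satisfy $\mathbb Ee^{t\varepsilon}\le e^{Lt^2/2}$ for all real $t$. Their variance is $\sigma^2$.
- **(A.5)** $0<\alpha<\beta$ and $s\ge2$.

Condition (A.1) restricts only the relevant variables, since any other variable can be mapped into $[0,1]$ by a monotone transformation. In (A.3), $v$ may be any small constant if $L$ is taken large. Condition (A.5) implies $\alpha<1$.

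Below, $c>0$ and $C<\infty$ depend only on $s,\alpha,\beta,L$. Probabilities refer jointly to $G$, the sample and the randomization of the procedure.

**Proposition 1.** *Assume (A.1)–(A.4), with any $\alpha>0$, and $\log p\le n^c$. With probability at least $1-Cn^{-c}$,*
$$
\frac1n\sum_{i=1}^n\min\{1,(\hat f_i-f_i)^2\}\le M^{-\mu}.
$$

This rate is far from optimal, but it is sufficient for the screening step.

**Theorem 1.** *Assume (A.1)–(A.5) and $\log p\le n^c$. With probability at least $1-Cn^{-c}$,*
$$
S\subset\widehat{\mathcal M}\subset\{l:\mathbb E\operatorname{var}(X_l|\mathbf X_S)\le n^{-c}\}.
$$

In particular, $\widehat{\mathcal M}=S$ unless an irrelevant variable is nearly a function of the relevant ones. No condition involving two or more irrelevant variables is needed.

If such near functions exist, $S$ need not be identifiable and $\widehat{\mathcal M}$ may contain all $p$ variables. Our main theorem covers this case as well.

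**Theorem 2.** *Assume (A.1)–(A.5) and $\log p\le n^c$. With probability at least $1-Cn^{-c}$, the estimate $\hat m$ depends on at most $n^{1/100}$ variables and has the following properties.*

(i) *The retained set satisfies $|I|\ge n-n^{1-c}$, and*
$$
\frac1n\sum_{i\in I}\{\hat m(\mathbf X_i)-m(\mathbf X_i)\}^2\le Cn^{-2\alpha/(2\alpha+s)} .
$$

(ii) *For an independent covariate vector $\mathbf X$ and all $t\ge1$,*
$$
\mathbb P_{\mathbf X}\big\{|\hat m(\mathbf X)-m(\mathbf X)|>t\,n^{-\alpha/(2\alpha+s)}\big\}\le Ct^{-2}+n^{-c}.
$$

By Markov's inequality the theorem also has a frequentist form. For each design there is a set of regression functions of Gaussian measure at least $1-Cn^{-c/2}$. For every function in this set, the conclusions hold with probability at least $1-n^{-c/2}$.

The rate cannot be improved for any design satisfying (A.1), even on a fixed positive fraction of the covariate space.

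**Proposition 2.** *Assume (A.1)–(A.4), with normal errors and $\sigma^2\ge1/L$. Every estimator $\tilde m$, including one that knows $S$, $f_0$ and all parameters, satisfies*
$$
\mathbb P\big\{|\tilde m(\mathbf X)-m(\mathbf X)|\le t\,n^{-\alpha/(2\alpha+s)}\big\}\le Ct\qquad\text{for all }t>0 .
$$

## 3. Applications to some special models

### 3.1. Pure interactions with misleading covariates

Let $\mathbf X_S$ be uniform, $s\ge2$ and $f_0(z)=\prod_j\sin(2\pi z_j)$. For $l\notin S$ let
$$
X_l=\tfrac12+\tfrac14\{f_0(\mathbf X_S)+U_l\},
$$
where the $U_l$ are independent and uniform on $[-1,1]$.

Given $G$, the marginal signal $\|\mathbb E(Y|X_l)-\mathbb EY\|_\infty$ is at most $2\|G\|_\infty$ for a relevant variable. For an irrelevant one it is at least $2|\operatorname{cov}(Y,X_l)|\ge2^{-s-1}-\|G\|_\infty/2$. If $\|G\|_\infty<2^{-s}/5$, every irrelevant variable therefore outranks every relevant one in the signal measure of Chang, Tang and Wu (2016). On the other hand, $\operatorname{var}(X_l|\mathbf X_S)=1/48$, so Theorem 1 gives exact selection.

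### 3.2. Models with unidentifiable support

Theorem 2 allows all $p$ variables to be functions of $s$ latent factors. It also allows an irrelevant variable to equal a relevant one up to a small error, or on part of the sample space, with different variables failing at different scales and locations.

A variable that is adequate at one scale may then be useless at the next. This is why Step 4 screens all $p$ variables again at every scale. It does not try to decide which of several near copies is the true variable.

### 3.3. Smooth regression functions

For any $\alpha>0$, the pilot can be combined with screening near the maximum of the regression function. Observations with the largest response were also used by Kocaoglu et al. (2014).

Put $\kappa=n^{-a\mu/(2s/\mu+3)}$ and $\rho=\kappa^{2s/\mu}$. Let $\hat t$ be the $\lceil\rho n\rceil$th largest pilot value. Let $R_l$ be the variance of $X_{1l},\dots,X_{nl}$ under weights proportional to $\min[1,\exp\{(\hat f_i-\hat t)/\kappa\}]$.

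**Theorem 3.** *Assume (A.1)–(A.4), with any $\alpha>0$, and $\log p\le n^c$. Suppose that the density of $\mathbf X_S$ is at least $1/L$ on $[0,1]^s$, and that $\operatorname{var}(X_l|\mathbf X_S)\ge n^{-c}$ almost surely for every $l\notin S$. Then $\{l:R_l\le\kappa^{1/3}\}=S$ with probability at least $1-Cn^{-c}$.*

Any $s$-dimensional smoother can then be applied to the selected variables. With probability tending to one it coincides with its oracle version.

## 4. Discussion

For regression functions that are typical of a Matérn process, weak marginal signals and high collinearity do not force a search over subsets. The results do not contain those of marginal screening theory. That theory covers every function satisfying its signal conditions, allows $s$ to grow, and permits a larger dimension.

Several limitations remain. The exponent $c$ decreases exponentially with $s$, and the procedure as specified is not intended for practical sample sizes. Theorem 2 requires $\alpha<1$ to be known. It also excludes a fraction $n^{-c}$ of the covariate space, so we have not proved the oracle rate for the full integrated squared error. We do not know whether these restrictions can be removed when the support is unidentifiable.

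## Appendix: Proofs

Throughout, $n$ is large. The positive constants $c_0$ and $C$ may change from line to line, and $c$ is chosen last. For a pair $(i,i')$ we write $\Delta z=z_i-z_{i'}$ and $\Delta f=f_i-f_{i'}$, and similarly for other vectors.

### A.1. Preliminaries

We use three standard facts.

**(F1)** [Rudelson and Vershynin (2013).] For a fixed symmetric matrix $A$ and $t\ge1$, with probability at least $1-2e^{-t}$,
$$
|\varepsilon^{\mathrm T}A\varepsilon-\sigma^2\operatorname{tr}A|\le C(\|A\|_Ft^{1/2}+\|A\|_{\rm op}t).
$$

**(F2)** The reproducing kernel Hilbert space $\mathbb H$ of $G$ is the Sobolev space of order $\alpha+s/2$ on $[0,1]^s$, with an equivalent norm [van der Vaart and van Zanten (2011)]. For nonzero $\phi\in\mathbb H$ we can write $G=G'+\zeta\phi/\|\phi\|_{\mathbb H}$, where $\zeta\sim N(0,1)$ is independent of $G'$. If a bounded functional $\Phi$ is Lipschitz in the direction $\phi$, integration by parts in $\zeta$ gives
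$$
\mathbb E\,\partial_\phi\Phi(f)=\|\phi\|_{\mathbb H}\,\mathbb E\{\zeta\Phi(f)\}\le\|\phi\|_{\mathbb H}\sup|\Phi| . \tag{5.1}
$$

**(F3)** [Tibshirani and Taylor (2012).] The Lasso residual $r(y)$ is the projection of $y$ onto $\{r:|\langle x_{lk},r\rangle_n|\le\lambda\text{ for all }l,k\}$. For almost every $y$ its Jacobian is $I_n-\Pi$, where $\Pi$ projects onto the span of the columns whose constraint is tight. No assumption on the columns is required.

By Chernoff's bound, applied to the bins and to a grid of side comparable to $h_n$, the following hold with probability at least $1-1/n$:

- for every $r\ge h_n$, each ball of radius $r$ contains at most $Cnr^s$ of the $z_i$;
- for every $r\ge h_n$, each coordinate slab of width $r$ contains at most $Cnr$ of them;
- no variable in $S$ is dropped at the start of Step 2.

In Lemma 1 and its applications we condition on covariates with these properties.

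For $0<r\le1$, splitting the integral (2.2) at $t=r^2$ represents $G$ as a sum of two independent processes. Let $G_r$ be the part with $t\le r^2$, and put
$$
F_r=f-G_r,\qquad V_r(x)=\mathbb E\{G_r(z+x)-G_r(z)\}^2 .
$$
Let $\mathbb E_r$ denote expectation over $G_r$ only.

**Lemma 1.** *Assume (A.1)–(A.5) and fix $r\in[h_n,1]$. There are weights $w_j^*$ as in Section 2.1, not depending on $r$, for which the following hold.*

(a) *$V_r(x)\ge c_0\min(|x|,r)^{2\alpha}$ and $0\le|x|_*^{2\alpha}-V_r(x)\le C|x|^2r^{2\alpha-2}$.*

(b) *With probability at least $1-C/n$, $\max_if_i^2\le C\log n$ and all pairs satisfy*
$$
(\Delta f)^2\le C|\Delta z|^{2\alpha}\log n,\qquad(\Delta F_r)^2\le C(r^{2\alpha-2}|\Delta z|^2+|\Delta z|^{2\beta})\log n .
$$

(c) *If $\Phi:\mathbb R^n\to[0,\infty)$ is $1$-Lipschitz for $\|\cdot\|_n$ and $t\ge1$, then with probability at least $1-2e^{-t}$,*
$$
\big|\Phi(f)-\{\mathbb E_r\Phi(f)^2\}^{1/2}\big|\le Cr^{\alpha+s/2}t^{1/2}.
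$$

*Proof.* Put $g=\sum_jx_j^2/(4\ell_j^2)$. Then
$$
V_r(x)=\frac{2v}{\Gamma(\alpha)}\int_0^{r^2}t^{\alpha-1}e^{-t}(1-e^{-g/t})\,dt .
$$
Removing the factor $e^{-t}$ and integrating over $(0,\infty)$ gives a finite multiple of $g^\alpha$, because $\alpha<1$. This quantity defines $|x|_*^{2\alpha}$, and (A.3) gives the bounds on the weights. The difference $|x|_*^{2\alpha}-V_r(x)$ is nonnegative and at most
$$
Cg\Big(\int_0^{r^2}t^{\alpha-1}dt+\int_{r^2}^\infty t^{\alpha-2}dt\Big)\le C|x|^2r^{2\alpha-2}.
$$
Restricting the integral for $V_r$ to $t\le\min(|x|,r)^2$ gives the lower bound in (a).

In the same way, the increments of $G$ and $G-G_r$ have variances at most $C|x|^{2\alpha}$ and $C|x|^2r^{2\alpha-2}$. A union bound and (A.2) give (b).

The covariance function of $G_r$ lies between $0$ and $Cr^{2\alpha}\exp(-c_0|x|^2/r^2)$. The covariance matrix of $\{G_r(z_i)\}$ therefore has row sums, and hence operator norm, at most $Cnr^{2\alpha+s}$. Given $F_r$, the variable $\Phi(f)$ is a $Cr^{\alpha+s/2}$-Lipschitz function of a standard normal vector. Gaussian concentration and the Poincaré inequality give (c). ∎

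### A.2. Proof of Proposition 1

Take $c$ small enough that $\log p\le M$. Write $S=\{l_1,\dots,l_s\}$ and fix $j$.

*The space $H_j$ nearly contains the relevant columns.* Let $x=x_{l_jk}$. It is the vector of values of a cosine $\phi$ with $\|\phi\|_{\mathbb H}\le CM^\nu$. The functional $\langle x,r(y)\rangle_n$ is bounded by $\lambda_j$. Since $y$ has a density, (F3) shows that its derivative in the direction $\phi$ is almost surely $\|x-\Pi_jx\|_n^2$. By (5.1),
$$
\mathbb E\|x-\Pi_jx\|_n^2\le C\lambda_jM^\nu .
$$
Hence, with probability at least $1-C/M$,
$$
\max_{k<M}\|x_{l_jk}-\Pi_jx_{l_jk}\|_n^2\le M^{\nu+2-q_j}. \tag{5.2}
$$

*The space $H_j$ has small dimension.* Let $\xi'=\lambda_jM^{-1}n^{1/2}\xi$, and let $\hat y=y-r(y)$ be the fitted vector. Stein's formula and (F3) give
$$
\mathbb E\dim H_j=M^2\lambda_j^{-2}\,\mathbb E\langle\hat y,\xi'\rangle_n .
$$
Since $n\lambda_j^2\ge M^2$, all columns have inner products of absolute value at most $\lambda_j/4$ with both $\varepsilon$ and $\xi'$, except with probability $4pMe^{-c_0M^2}$. On this event, comparing a Lasso solution $\theta$ with zero yields
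$$
\lambda_j\|\theta\|_1\le\langle y,\hat y\rangle_n-\tfrac12\|\hat y\|_n^2\le\tfrac12\|f\|_n^2+\tfrac12\lambda_j\|\theta\|_1 .
$$
Thus $\langle\hat y,\xi'\rangle_n\le\|f\|_n^2/4$. The exceptional event contributes $o(1)$ to the expected dimension, by Cauchy–Schwarz and $\|\hat y\|_n\le\|y\|_n$. It follows that $\mathbb E\dim H_j\le CM^{2q_j+2}$, and $\dim H_j\le d_j$ with probability at least $1-C/M$.

*Approximation by products.* Work on the intersection of these events over $j$. At most $sn/M$ observations are discarded. At the others, $|(\Pi_jx)_i|\le(Md_j)^{1/2}=M^{q_j+2}$ for every column $x$.

Take $x_j=x_{l_jk_j}$ and $v_j=\Pi_jx_j$. In the identity
$$
x_1\cdots x_s-v_1\cdots v_s=\sum_{j=1}^sv_1\cdots v_{j-1}(x_j-v_j)x_{j+1}\cdots x_s ,
$$
each term has norm at most $M^{-s-1}$ on the remaining observations, by (5.2) and the definition of $q_j$.

By the Kolmogorov and Fernique theorems, the $\mu$-Hölder norm of $f$ is at most $\log n$ with probability $1-C/n$. The Fejér mean of the even periodic extension of $f$ then has uniform error at most $CM^{-\mu}\log n$. It is a combination of $M^s$ products of cosines, with coefficients bounded by $C\log n$. So the regression space in Step 1 approximates $f$ within $CM^{-\mu}\log n$ on the remaining observations.

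This space has dimension at most $\prod_jd_j\le n^{1/4}$. Given the covariates, it is one of at most $(pM+1)^{\sum_jd_j}$ spaces. By (F1) and a union bound, the projection of $\varepsilon$ onto it has squared norm at most $n^{-1/2}$ with probability $1-C/n$. The total loss is at most
$$
CM^{-2\mu}\log^2n+n^{-1/2}+s/M\le M^{-\mu}. \qquad∎
$$

### A.3. Proof of Theorem 1

Take $c$ small enough that $\log p\le u^{-1/8}$. Put
$$
h_0=u^2,\qquad r=h_0u^{-1/(4\alpha+2s)},\qquad \bar h=h_0(\log n)^{1/\alpha},\qquad k(i,i')=e^{-\omega^2V_r(\Delta z)/2}.
$$
Note that $\omega=h_0^{-\alpha}$. Let $Q^\circ=n^{-2}\sum k(i,i')$, and let $Q_l^\circ$ be the same sum restricted to pairs lying in a common bin of variable $l$.

By Lemma 1(a), $k\le e^{-c_0\log^2n}$ when $|\Delta z|>\bar h$. There are at most $Cn^2\bar h^s$ other pairs, so $Q^\circ\le h_0^s(\log n)^C$. For those pairs, Lemma 1(b) and the definition of $\vartheta$ give $\omega|\Delta F_r|\le\delta^2(\log n)^C$.

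Let $\Phi_l(f)^2$ be the statistic (2.3) with $f_i$ in place of $\hat f_i$. Then
$$
\mathbb E_r\Phi_l(f)^2=\frac1{n^2}\sum_{\text{common bin}}\cos(\omega\Delta F_r)\,k(i,i')=Q_l^\circ+o(\delta h_0^s).
$$
For a variable that is not dropped, $\Phi_l$ is $(2Lu)^{1/2}\omega$-Lipschitz. By Lemma 1(c), with probability $1-C/n$ all these $\Phi_l(f)$ differ from $\{\mathbb E_r\Phi_l(f)^2\}^{1/2}$ by at most
$$
Ch_0^{s/2}u^{1/4}\{\log(np)\}^{1/2}\le Ch_0^{s/2}u^{3/16}.
$$
By Proposition 1, $|Q_l^{1/2}-\Phi_l(f)|\le2\omega M^{-\mu/2}\le uh_0^{s/2}$. Since $\delta\ge u^{1/8}$, we obtain
$$
\max_l|Q_l-Q_l^\circ|=o(\delta h_0^s). \tag{5.3}
$$

Let $j\in S$. A pair with $|\Delta z|\le\bar h$ can be separated by the bins of variable $j$ only if its members lie within $\bar h$ of a bin boundary. There are at most $Cn\bar h/u$ such observations. Hence $Q^\circ-Q_j^\circ=o(\delta h_0^s)$. Since $Q_l^\circ\le Q^\circ$ for all $l$, (5.3) gives $S\subset\widehat{\mathcal M}$. It also gives $Q^\circ-Q_l^\circ\le2\delta h_0^s$ for every $l\in\widehat{\mathcal M}$.

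Divide $[0,1]^s$ into cells of side $h_0$, and fix $l\in\widehat{\mathcal M}$. Suppose that cell $A$ has $n_A$ observations, of which $e_A$ lie outside the most frequent bin of variable $l$ in that cell. At least $n_Ae_A\ge e_A^2$ ordered pairs in $A$ are separated, and each has $k\ge c_0$. Therefore $\sum_Ae_A^2\le C\delta n^2h_0^s$. By Cauchy–Schwarz,
$$
\sum_Ae_A\le C\delta^{1/2}n . \tag{5.4}
$$

Thus some function $\varphi$, constant on cells and taking bin centers as values, satisfies
$$
n^{-1}\sum_i\{X_{il}-\varphi(z_i)\}^2\le C\delta^{1/2}.
$$
There are at most $p\,u^{-h_0^{-s}}$ pairs $(l,\varphi)$. By Hoeffding's inequality, applied unconditionally, all the corresponding averages are within $n^{-1/4}$ of their expectations with probability $1-C/n$. Hence $\mathbb E\operatorname{var}(X_l|\mathbf X_S)\le C\delta^{1/2}\le n^{-c}$. ∎

### A.4. Proof of Theorem 2

Put
$$
\chi=s/2-\alpha>0,\qquad \gamma=B^{-2s-3},\qquad \Theta=h_1^{-s+\chi/2}.
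$$
Both $B$ and $1/h_1$ grow as powers of $n$. The exponent of $B$ is $O(1/T)$, whereas that of $1/h_1$ does not depend on $T$. We choose $T$ so large that each fixed power of $B$ used below is negligible against each fixed positive power of $1/h_1$ or $1/h_n$ used below. We then choose $c$ so that $\log p\le B$.

Generate the anchors from independent uniform variables indexed by the round, the smallest element of the block and the number of the draw. Use the same variables in all runs.

Given the covariates and the uniform variables of earlier rounds, the current blocks and the set $\mathcal E$ are determined by the list of selections made so far in Steps 3, 4(a) and 4(b). Step 3 makes at most $\delta^{-1/4}\log n$ selections, since a partition of the sample has entropy at most $\log n$. Also $\delta^{-1/4}=h_1^{-s+\chi}$. The list therefore has length at most
$$
\delta^{-1/4}\log n+T(\tau^{-2}+K)\le2h_1^{-s+\chi}\log n\le n^{1/100}.
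$$
This proves the assertion about the number of variables. It also shows that there are at most $e^{\Theta}$ possible lists, even with one further variable appended. The family of all possible lists does not depend on $G$ or the errors, so the following lemma applies to the sets chosen by the procedure.

**Lemma 2.** *Fix $h\in[h_n,h_1]$. Consider at most $Ce^\Theta$ choices of blocks and of a function $A$ on pairs with $0\le A\le1$, none depending on $G$ or the errors. With probability at least $1-C/n$, the following hold for all these choices.*

(a) *If $|\tilde\sigma^2-\sigma^2|\le1/n$, then $|\pi[AW]-\pi[A(\Delta f)^2]|\le\tau h^{2\alpha}$.*

(b) *If $A$ vanishes when $|\Delta z|_\infty>Bh$, then $\big|\pi[A(\Delta f)^2]-\pi[A|\Delta z|_*^{2\alpha}]\big|\le\tau h^{2\alpha}$.*

(c) *If $A$ vanishes when $|\Delta z|\le Bh$, then $\pi[A(\Delta f)^2]\ge c_0(Bh)^{2\alpha}\pi[A]-\tau h^{2\alpha}$.*

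*Proof.* Both marginals of $\pi$ put mass at most $1/n$ on each observation. Hence $\Phi(x)=\pi[A(\Delta x)^2]^{1/2}$ is a seminorm bounded by $2\|x\|_n$. The matrix of $\Phi^2$ has operator norm at most $4/n$ and Frobenius norm at most $4n^{-1/2}$.

For (a), expand $\Phi(f+\varepsilon)^2$. Apply (F1) to the quadratic term in $\varepsilon$ and the sub-Gaussian tail bound to the cross term, with $t=2\Theta$. The difference in (a) is at most $C(\Theta\log n/n)^{1/2}+2/n$. Now $n^{-1/2}=h_n^{2\alpha+\chi}$. Since $\vartheta\le\chi/8$ and $\eta\le1/(2\alpha+s)$, we also have $\Theta^{1/2}\le\delta^{-1/4}\le h_n^{-\chi/2}$. The difference is thus at most $Ch_n^{2\alpha+\chi/2}(\log n)^{1/2}\le\tau h^{2\alpha}$.

For (b), take $r=Rh$, where $R$ is a fixed power of $B$ with $R^{2\alpha-2}B^2\le\tau/B$. Then $r\le1$. Lemma 1(a) and (b) give
$$
\big|\mathbb E_r\Phi(f)^2-\pi[A|\Delta z|_*^{2\alpha}]\big|\le Ch^{2\alpha}B^2(R^{2\alpha-2}+h_1^{2\beta-2\alpha})\log n\le\tfrac12\tau h^{2\alpha}.
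$$
By Lemma 1(c) with $t=2\Theta$, $\Phi(f)$ differs from its root mean square by at most $Ch^\alpha R^{\alpha+s/2}h_1^{\chi/4}$. That root mean square is at most $C(Bh)^\alpha$, and (b) follows.

For (c), take $r=Bh$. Whatever the value of $F_r$,
$$
\mathbb E_r\Phi(f)^2\ge\pi[AV_r(\Delta z)]\ge c_0(Bh)^{2\alpha}\pi[A].
$$
Apply Lemma 1(c) and the inequality $(x-y)_+^2\ge x^2/2-y^2$ for $x,y\ge0$. ∎

Call $\pi[(\Delta f)^21_{\mathcal A}]$ the *energy* of a set $\mathcal A$ of pairs. Say that the blocks are *localized at scale $h$* if
$$
\pi(|\Delta z|>h)\le\gamma,\qquad\pi\big[(\Delta f)^21\{|\Delta z|>h\}\big]\le\gamma h^{2\alpha}. \tag{5.5}
$$
Say that a set $\mathcal G$ of observations in the blocks has *overlap $k$* if, in every ball of radius $h_n$, the points $z_i$ with $i\in\mathcal G$ belong to at most $k$ blocks. Localization will control the bias, and overlap will control the number of blocks.

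**Lemma 3.** *Suppose that $|\tilde\sigma^2-\sigma^2|\le1/n$ and that the conclusions of Lemmas 1(b) and 2 hold for the current round. Suppose also that the blocks are localized at scale $h$ and that $\mathcal G$ has overlap $k$. With probability at least $1-CB^{-1/2}$ over the new anchors, the new blocks are localized at scale $h'=h/B$, and some $\mathcal G'\subset\mathcal G$ with $|\mathcal G\setminus\mathcal G'|\le nB^{-1/2}$ has overlap $Ck$.*

*Proof.* We analyze the three operations in turn.

*Cleaning.* By Lemma 2(a), each deleted set $\mathcal A$ has energy at least $B^\alpha h^{2\alpha}\pi(\mathcal A)+\tau h^{2\alpha}$. The deleted sets are disjoint, and the total energy is at most $Ch^{2\alpha}\log n$ by (5.5) and Lemma 1(b). So the loop stops before its limit of $\tau^{-2}$ deletions. Summing over the deleted sets also gives
$$
B^\alpha\pi(\mathcal E^c)\le\gamma+C\pi(\mathcal E^c)\log n ,
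$$
and hence $\pi(\mathcal E^c)\le\gamma$.

For $j\in S$ let $\mathcal P_j=\mathcal E\cap\{\Delta_j>Bh\}$. The stopping rule and Lemma 2(a) and (c) give
$$
c_0B^{2\alpha}\pi(\mathcal P_j)-\tau\le h^{-2\alpha}\pi[(\Delta f)^21_{\mathcal P_j}]\le B^\alpha\pi(\mathcal P_j)+3\tau .
$$
Thus $B^\alpha\pi(\mathcal P_j)\le\tau$. The union $\mathcal P=\bigcup_{j\in S}\mathcal P_j$ therefore satisfies
$$
\pi(\mathcal P)\le s\tau,\qquad\pi[(\Delta f)^21_{\mathcal P}]\le4s\tau h^{2\alpha}. \tag{5.6}
$$
These bounds involve $\tau$ and not the larger number $\gamma$. This prevents errors from accumulating across scales.

*Learning the metric.* Extend $w^*$ by zero outside $S$. On $\mathcal E\setminus\mathcal P$ we have $\langle w^*,D\rangle=|\Delta z|_*^2/(Bh)^2$. By (5.6) and Lemma 2(a) and (b),
$$
\max_l\big|\pi\big[1_{\mathcal E}\{(Bh)^{-2\alpha}W-\langle w^*,D\rangle^\alpha\}D_l\big]\big|\le C\tau . \tag{5.7}
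$$
On $\Omega=\{w\ge0:\sum_lw_l\le\Lambda\}$, which contains $w^*$, consider the convex function
$$
\Psi(w)=\pi\Big[1_{\mathcal E}\Big\{\frac{\langle w,D\rangle^{1+\alpha}}{1+\alpha}-(Bh)^{-2\alpha}W\langle w,D\rangle\Big\}\Big].
$$
The vector $v^{(k)}$ minimizes $\langle\nabla\Psi(w^{(k-1)}),\cdot\rangle$ over $\Omega$. Put $g_k=\Psi(w^{(k)})-\min_\Omega\Psi$. Convexity and the Hölder continuity of $x\mapsto x^\alpha$ give
$$
g_k\le(1-1/k)g_{k-1}+Ck^{-1-\alpha}.
$$
Multiplying by $k$ and summing yields $g_K\le CK^{-\alpha}\le C\tau$.

Inequality (5.7) states that $\|\nabla\Psi(w^*)\|_\infty\le C\tau$. The second derivative of $x^{1+\alpha}$ is bounded away from zero on $(0,\Lambda]$. Expanding $\Psi$ about $w^*$ therefore gives
$$
\pi\big[1_{\mathcal E}\langle w^{(K)}-w^*,D\rangle^2\big]\le C\tau .
$$

Call a pair in $\mathcal E$ *inaccurate* if it belongs to $\mathcal P$ or if $|\langle w^{(K)}-w^*,D\rangle|>\varrho/2$. Call the other pairs in $\mathcal E$ *accurate*. By Markov's inequality, (5.6) and Lemma 1(b), the inaccurate pairs have
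$$
\text{mass at most }\tau B^9\quad\text{and energy at most }\tau B^{13}h'^{\,2\alpha}. \tag{5.8}
$$
By the choice of $\varrho$, an accurate pair has $|\Delta z|\le h'/2$ if it is accepted, and $|\Delta z|\ge c_0h'$ if it is not.

*Localization of the new blocks.* Let $o(i)$ be the anchor to which $i$ is assigned. Call $i$ *stray* if $(o(i),i)$ is inaccurate. Since anchors are uniform in their blocks, the expected proportion of stray observations is at most $J$ times the mass in (5.8). Likewise, the expectation of $n^{-1}\sum_{i\text{ stray}}(f_i-f_{o(i)})^2$ is at most $J$ times the energy in (5.8). With probability $1-C/B$, these two quantities are at most $\tau B^{s+11}$ and $\tau B^{s+15}h'^{\,2\alpha}$.

A pair in a new block with $|\Delta z|>h'$ has a stray member. The new mass of such pairs is therefore at most $2\tau B^{s+11}\le\gamma$. For their energy, use
$$
(\Delta f)^2\le2(f_i-f_{o(i)})^2+2(f_{i'}-f_{o(i')})^2,
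$$
and apply Lemma 1(b) to members that are not stray. This gives the bound
$$
(4\tau B^{s+15}+C\tau B^{s+11}\log n)h'^{\,2\alpha}\le\tau B^{s+16}h'^{\,2\alpha}=\gamma h'^{\,2\alpha}.
$$
Thus (5.5) holds at scale $h'$.

*Coverage and overlap.* Call an old block *regular* if every two of its $J$ anchors form an accurate pair with $|\Delta z|\le h$. The pairs that fail this requirement have mass at most $3\gamma$. The expected proportion of observations in irregular blocks is therefore at most $3\gamma J^2\le C/B$.

In a regular block, no two opened anchors form an accepted pair. They are thus $c_0h'$-separated and lie within distance $h$ of each other. Their number is at most $N_0=\lceil CB^s\rceil$.

Within any block, let $U_q$ be the unassigned proportion and $O_q$ the number of opened anchors after $q$ draws. Draw $q+1$ opens a block with conditional probability $U_q$. Since $U_q$ decreases and $O_q$ increases,
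$$
J\,\mathbb E[U_J1\{O_J\le N_0\}]\le\sum_{q<J}\mathbb E[U_q1\{O_q\le N_0\}]\le N_0+1 .
$$
So the expected proportion of observations left unassigned in regular blocks is at most $C/B$.

Let $\mathcal G'$ consist of the members of $\mathcal G$ that lie in regular blocks, are assigned and are not stray. By Markov's inequality, $|\mathcal G\setminus\mathcal G'|\le nB^{-1/2}$ with probability $1-CB^{-1/2}$. Members of $\mathcal G'$ in a ball of radius $h_n\le h'$ come from at most $k$ old blocks, and their anchors lie within $2h'$ of its center. By separation, each old block has at most $C$ such anchors. ∎

*Starting the induction.* Work on the event of Section A.3. When Step 3 stops, each $j\in S$ has conditional entropy at most $\delta^{1/4}=h_1^{2\alpha+\chi}$. For a probability vector $(p_k)$ we have $1-\sum p_k^2\le-\sum p_k\log p_k$. Hence the pairs separated by the bins of some relevant variable have mass at most $s\delta^{1/4}$ and energy at most $C\delta^{1/4}\log n$. All other pairs have $|\Delta z|\le s^{1/2}u\le h_1$. The initial blocks are therefore localized at scale $h_1$.

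Let $\mathcal G$ contain the observations that lie in the most frequent bin of their cell for every variable selected in Step 3. By (5.4), it omits at most $Cn\delta^{1/4}\log n$ observations. Its members in any one cell belong to a single block. Since $h_0>2h_n$, its overlap is at most $2^s$.

Now consider a run with $|\tilde\sigma^2-\sigma^2|\le1/n$, and apply Lemma 3 in each round. The events of Lemma 2 for a given round do not involve the anchors of that round, so the failure probabilities add. The final blocks are localized at scale $h_n$, and a set of at least $n(1-B^{-1/3})$ observations has overlap $C$.

The cube is covered by $Ch_n^{-s}$ balls of radius $h_n$, so this set lies in at most $Ch_n^{-s}$ blocks. The run is therefore not rejected, and $N/n\le Ch_n^{2\alpha}$.

*Proof of (i).* For any run let
$$
\mathrm{Bias}=\frac1n\sum_{b\text{ retained}}\sum_{i\in b}(f_i-\bar f_b)^2=\tfrac12\pi[(\Delta f)^21\{i\in I\}],
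$$
where $\bar f_b$ is the block mean. For the run just considered, (5.5) and Lemma 2(b) give $\mathrm{Bias}\le Ch_n^{2\alpha}$.

Apply Lemma 2(a), with the true variance, to the final blocks of every run that is not rejected. It gives
$$
\frac{\mathrm{RSS}}{|I|-N}-\sigma^2=\frac n{|I|-N}\{\mathrm{Bias}+O(\tau h_n^{2\alpha})\},\qquad1\le\frac n{|I|-N}\le2 .
$$
The minimizer of (2.4) therefore satisfies $\mathrm{Bias}+N/n\le Ch_n^{2\alpha}$.

By (F1) and a union bound over lists, the projection of $\varepsilon$ onto the indicators of the retained blocks has squared norm at most $C(N+\Theta)/n\le Ch_n^{2\alpha}$. The error in (i) is the sum of this quantity and the bias.

*Proof of (ii).* We use sample compression [Floyd and Warmuth (1995)]. With probability $1-C/n$, all block means lie in $[-n,n]$. Round them to multiples of $1/n$, which changes the predictions by $o(h_n^\alpha)$.

The rounded rule is described by the list of selections, the rounded means and, for each retained block, the ordered anchors opened in its ancestors, with its own line of descent marked. A description names at most $NTJ$ observations. Since $N\le Ch_n^{-s}$, both this number and the logarithm of the number of descriptions are at most
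$$
\Theta+Ch_n^{-s}J\log n\le nh_n^\alpha .
$$

Condition on $G$ only. A fixed description defines a rule from the covariates of the named observations, and the other covariate vectors are independent of that rule. For an integer $1\le t\le n$, consider the event that a point reaches no retained block or has error greater than $th_n^\alpha$. By Hoeffding's inequality and a union bound, with probability $1-C/n$ the probability of each such event exceeds its sample frequency by at most $Ch_n^{\alpha/2}$.

For the chosen rule, (i) bounds the sample frequency by $B^{-1/3}+Ct^{-2}$. Monotonicity in $t$ then gives (ii). ∎

### A.5. Proof of Proposition 2

Fix the new point, with relevant coordinates $z$. Let $\phi=\phi_0\{(\cdot-z)/h_n\}$, where $\phi_0$ is smooth and compactly supported with $\phi_0(0)=1$. By (F2) and scaling, $\|\phi\|_{\mathbb H}^2\le Ch_n^{-2\alpha}$.

Reveal the process $G'$ of (F2) to the estimator. The conditional law of $f(z)$ given $G'$ and the data is then normal, with precision
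$$
\mathcal I=\|\phi\|_{\mathbb H}^2+\sigma^{-2}\sum_i\phi(z_i)^2 .
$$
By (A.1), $\mathbb E\mathcal I\le C(h_n^{-2\alpha}+nh_n^s)\le Ch_n^{-2\alpha}$. An interval of length $2th_n^\alpha$ has conditional probability at most $th_n^\alpha\mathcal I^{1/2}$. Taking expectations proves the claim. ∎

### A.6. Proof of Theorem 3

By Proposition 1, at most $nM^{-\mu}/\kappa^2\le n\rho\kappa$ observations have $|\hat f_i-f_i|>\kappa$. Let $f^*=\max_if_i$.

Take a grid of side $c_0(\kappa/\log n)^{1/\mu}$. By the lower bound on the density and Chernoff's bound, every cell contains at least $2\rho n$ observations, with probability $1-C/n$. Since $f$ has $\mu$-Hölder norm at most $\log n$, at least $2\rho n$ observations have $f_i\ge f^*-\kappa$. It follows that $f^*-2\kappa\le\hat t\le f^*+\kappa$.

Let $R_l^\circ$ be the variance of variable $l$ under weights proportional to $\exp\{(f_i-f^*)/\kappa\}$. These weights are at most one and sum to at least $c_0\rho n$. Outside the $n\rho\kappa$ exceptional observations, the weights defining $R_l$ are between $e^{-2}$ and $e^3$ times these weights. Hence
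$$
c_0R_l^\circ-C\kappa\le R_l\le CR_l^\circ+C\kappa\qquad\text{for all }l. \tag{5.9}
$$

For $j\in S$, the weighted mean of variable $j$ is bounded by one. Its derivative in the direction $\phi(z)=z_j$ is $R_j^\circ/\kappa$. By (5.1), $\mathbb ER_j^\circ\le C\kappa$. Thus $R_j^\circ\le\kappa^{1/2}$ for all $j\in S$, with probability $1-C\kappa^{1/2}$.

For $l\notin S$, condition on $G$ and the $z_i$. The normalized weights are then fixed and at most $C/(\rho n)$. By Hoeffding's inequality, with probability $1-C/n$ the weighted first and second moments of every variable are within $\kappa$ of their conditional means. Hence $R_l^\circ\ge n^{-c}-C\kappa$.

Choose $c$ so that $n^{-c}\ge\kappa^{1/4}$. By (5.9), the threshold $\kappa^{1/3}$ separates $S$ from its complement. ∎
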